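\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{notat}[thm]{Notation}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbf P}
\newcommand{\MM}{\mathbf M}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Ab}{\mathrm{Ab}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ind}{Ind}

\title{Presentability without cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

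\begin{document}
\maketitle

\begin{abstract}
We show that adjoints to the Yoneda embedding force the existence of small
sets of generators. A locally small category whose Yoneda embedding has a left
exact left adjoint is a Grothendieck topos; this removes the cardinality
hypothesis from the theorem of Freyd published by Street in 1981. More
generally, a pretopos or an abelian category is total exactly when it is
cocomplete and has a small generating set. For $\infty$-categories with no more
objects than the universe, we prove that a total stable $\infty$-category has a
small dense subcategory, so that under Vop\v enka's principle it is
presentable. Without that principle, we characterise dualisable stable
$\infty$-categories, hypercomplete $\infty$-topoi and presentable
$\infty$-categories in terms of adjoints to Yoneda embeddings.
\end{abstract}

\section{Introduction}

\begin{quote}
``\emph{A Grothendieck topos has the property that its Yoneda embedding has a
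left-exact left adjoint.}''\hfill\cite{St}
\end{quote}

The definition of a locally presentable category involves two pieces of
set-theoretic data, a regular cardinal $\lambda$ and a small set of generators.
Di Liberti and Loregian \cite{DL} asked how much of it can be expressed in
formal category theory. They encode the cardinal in an auxiliary monad,
modelled on $\Ind_\lambda$, and the generators in a class of \emph{petit}
objects. As they point out, this captures $\lambda$-presentability for a
$\lambda$ chosen in advance, and not presentability itself.

We show that in the exact and stable settings neither piece of data has to be
supplied, because both can be recovered from the Yoneda embedding. Let $\PP\K$
be the category of \emph{all} presheaves of small sets on a locally small
category $\K$. Following Street and Walters \cite{SW}, call $\K$ \emph{total}
if $y\colon\K\to\PP\K$ has a left adjoint, and \emph{lex total} if this adjoint
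preserves finite limits. Three questions organise the paper.

\begin{enumerate}[label=\textsc{q}\arabic*)]
\item \emph{Is every lex total category a Grothendieck topos?} By a theorem of
Freyd, extended and published by Street \cite{St}, this is so if there is a set
of objects, of cardinality at most that of the universe, of which every object
is a quotient. To our knowledge the question has remained open without this
hypothesis. We answer it affirmatively.
\item \emph{Does totality detect presentability in homotopy theory?} For
ordinary categories it does not: topological spaces form a total category. For
stable $\infty$-categories it turns out to do so, up to Vop\v enka's principle.
\item \emph{Can arbitrary accessible and presentable categories be recognised
without an auxiliary monad or a notion of small object?} They can, using only
presheaves, adjunctions and inverters
(Corollaries~\ref{formal} and~\ref{formalinf}).
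\end{enumerate}

The two main results are the following.

\begin{thmA}
Let $\K$ be a locally small category, with no bound on its number of objects.
\begin{enumerate}[label=(\alph*)]
\item If $\K$ is total, each object has only a small set of regular subobjects
and a small set of regular quotients.
\item If $\K$ is a pretopos or is abelian, then $\K$ is total if and only if it
is cocomplete and has a small generating set.
\item $\K$ is lex total if and only if it is a Grothendieck topos.
\item If $\K$ is preadditive, its $\Ab$-enriched Yoneda embedding has a left
exact left adjoint if and only if $\K$ is a Grothendieck abelian category.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $\C$ be a locally small $\infty$-category with no more objects than the
universe.
\begin{enumerate}[label=(\alph*)]
\item If $\C$ is stable, it is total if and only if it is a reflective
subcategory of the presheaves on a small $\infty$-category.
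\item $\C$ is lex total if and only if it is such a reflective subcategory with
a left exact reflector.
\item If $\C$ is stable, it is presentable and dualisable if and only if its
spectral Yoneda embedding has a left adjoint which itself has a left adjoint.
\end{enumerate}
Under Vop\v enka's principle, the $\infty$-categories in (a) are exactly the
presentable stable ones, and those in (b) are exactly the $\infty$-topoi.
\end{thmB}

Our starting point is an idea of Freyd \cite{St,FS}: if no small set of objects
generates, one builds a presheaf with small values and too many endomorphisms.
Lemmas~\ref{wedge} and~\ref{diag} are versions of this idea over an arbitrary
base object. The diagonal argument in Lemma~\ref{diag} enumerates the objects
by the ordinals of the universe, and Example~\ref{long} shows that it breaks
down for larger categories. The main new ingredient in Theorem~A is part~(a),
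which replaces the enumeration by a chain condition. The ``if'' directions of
Theorem~A are classical \cite{SW,Day,Ke}. We know of no earlier form of
Theorem~B, nor of the ``only if'' direction of Theorem~A(b) without a bound on
the number of objects.

\subsection{Organisation of the paper}
Section~2 fixes conventions and proves two lemmas on total categories.
Section~3 contains the proof of Theorem~A, and Section~4 that of Theorem~B.
Section~5 gives examples showing the role of the hypotheses, and ends with the
problems that we leave open.

\section{Total categories}

Everything in this section holds, with the same proofs, for ordinary categories
with presheaves of sets and for $\infty$-categories with presheaves of spaces.
We write $\Map$ for the hom-set or mapping space.

\subsection{Definitions}

\begin{notat}[Size]
We fix an uncountable strongly inaccessible cardinal $\kappa$, and call
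\emph{small} whatever has size less than $\kappa$. ``Complete'' and
``cocomplete'' refer to small diagrams. Apart from categories of presheaves on
large categories, all our categories are locally small. Their sets of objects
may have any cardinality. A category is \emph{moderate} if it has at most
$\kappa$ objects up to equivalence.
\end{notat}

\begin{defn}[Totality]
Let $\PP\C$ be the category of presheaves on $\C$ with small values, and
$y\colon\C\to\PP\C$ the Yoneda embedding. We call $\C$
\begin{itemize}[nosep]
\item \emph{total} if $y$ has a left adjoint $L$;
\item \emph{lex total} if moreover $L$ preserves finite limits;
\item \emph{totally distributive} \cite{RW} if moreover $L$ has a left adjoint.
\end{itemize}
\end{defn}

A total category is complete and cocomplete, being reflective in $\PP\C$, and
$Ly\simeq\id$. It matters that we use all presheaves. With the small
presheaves of \cite{DL}, the existence of $L$ would only express
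cocompleteness.

Let $u\colon\G\to\C$ be a functor with $\G$ small. Restriction
$u^*\colon\PP\C\to\PP\G$ has adjoints $u_!\dashv u^*\dashv u_*$, since the
Kan extensions involved have small values. Put $N=u^*y\colon\C\to\PP\G$. Then
$(u_*F)(A)=\Map(NA,F)$. A full subcategory $\G$ is \emph{dense} if $N$ is
fully faithful.

\begin{lem}[Density]\label{dense}\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item If $N$ is fully faithful and has a left adjoint $a$, then $\C$ is total
and $L\simeq au^*$. In particular every reflective subcategory of $\PP\G$ is
total, and it is lex total if the reflector is left exact.
\item Let $\C$ be total and $u$ the inclusion of a small full subcategory.
Then $a=Lu_!$ is left adjoint to $N$, and $\G$ is dense if and only if $L$
inverts the counit $\varepsilon_A\colon u_!u^*yA\to yA$ for every $A$. If $\G$
is dense and $L$ is left exact, then $a$ is left exact.
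\end{enumerate}
\end{lem}

\begin{proof}
(i) The unit $yB\to u_*NB$ is the map $\Map(-,B)\to\Map(N-,NB)$, which is
invertible. Hence
\[
\Map(P,yB)\simeq\Map(u^*P,NB)\simeq\Map(au^*P,B).
\]
For a reflective subcategory of $\PP\G$ with reflector $a$, take $u$ to be the
restriction of $a$ to representables; then $N$ is the inclusion.

(ii) We have $\Map(Lu_!F,B)\simeq\Map(F,NB)$. For $F=NA$, this identifies
composition with $L\varepsilon_A$ with the map $\Map(A,B)\to\Map(NA,NB)$, which
gives the criterion. If $\G$ is dense, (i) gives
$a\simeq au^*u_*\simeq Lu_*$, and $u_*$ preserves limits.
\end{proof}

When $\G$ is full, $\varepsilon_A$ is invertible at every object of $\G$. So in
a total category, a small full subcategory containing a dense one is again
dense.

\subsection{Large wedges}

\begin{defn}
Let $Y\in\C$. A \emph{$Y$-pointed presheaf} is a pointed object of
$\PP\C_{/yY}$, that is, a retraction diagram
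$yY\xrightarrow{s}P\xrightarrow{p}yY$. It is \emph{trivial at $X$} if $p_X$ is
invertible. If $\C$ is total, it is \emph{null} if $Lp$ is invertible.
\end{defn}

\begin{lem}[Wedge lemma]\label{wedge}
Let $\C$ be total and $(P_\alpha)_{\alpha<\kappa}$ a family of $Y$-pointed
presheaves. Suppose that for each $X$, the presheaf $P_\alpha$ is trivial at
$X$ for all but a small set of $\alpha$. Then $P_\alpha$ is null for all but a
small set of $\alpha$.
\end{lem}

\begin{proof}
Form objectwise the wedge $P$ of the $P_\alpha$, that is, their coproduct as
pointed objects over $yY$. At each $X$ only a small set of summands
contributes, so $P$ lies in $\PP\C$. Let $i_\alpha\colon P_\alpha\to P$ be the
inclusion, and let $r_\alpha\colon P\to P_\alpha$ collapse the other summands.
Then $r_\alpha i_\alpha\simeq\id$ and $r_\alpha i_\beta\simeq s_\alpha p_\beta$
for $\alpha\ne\beta$.

Let $e_\alpha$ be the class of $L(i_\alpha r_\alpha)$ in the small set
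$\pi_0\Map(LP,LP)$. Suppose that $e_\alpha=e_\beta$ with $\alpha\neq\beta$.
Composing with $Lr_\alpha$ on the left and $Li_\alpha$ on the right, we get
\[
\id\simeq L(r_\alpha i_\beta r_\beta i_\alpha)
\simeq L(s_\alpha p_\beta s_\beta p_\alpha)\simeq Ls_\alpha\circ Lp_\alpha .
\]
So $P_\alpha$ is null. Hence $\alpha\mapsto e_\alpha$ is injective on the set
of $\alpha$ for which $P_\alpha$ is not null.
\end{proof}

\section{Giraud's theorem without generators}

In this section $\K$ is an ordinary category, not assumed to be moderate. We
proceed in three steps.
\begin{itemize}[nosep]
\item In \S\ref{sub} we bound the regular subobjects in any total category.
\item In \S\ref{gen} we use this bound to find generators.
\item In \S\ref{cons} we deduce the characterisations announced in the
introduction.
\end{itemize}

\subsection{Regular subobjects}\label{sub}

Let $\K$ be total, and let $\Reg(Y)$ be the poset of regular subobjects of
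$Y$. It has small meets: the intersection of the equalisers of pairs
$Y\rightrightarrows Z_i$ is the equaliser of the induced pair
$Y\rightrightarrows\prod Z_i$. It has small joins: the join of the $U_i$ is the
equaliser of the cokernel pair of $\coprod U_i\to Y$. For $f\colon X\to Y$ we
write $f\in U$ if $f$ factors through $U$.

\begin{lem}\label{gaps}
Let $V_\alpha<U_\alpha$, for $\alpha<\kappa$, be strict inequalities in
$\Reg(Y)$. Then there is a morphism $f\colon X\to Y$ such that $f\in U_\alpha$
and $f\notin V_\alpha$ for $\kappa$ many $\alpha$.
\end{lem}

\begin{proof}
Suppose not. The pushout $P_\alpha=yY\sqcup_{yV_\alpha}yU_\alpha$ is a
$Y$-pointed presheaf. It is trivial at $X$ unless some $f\colon X\to Y$ lies in
$U_\alpha$ and not in $V_\alpha$. As $\K(X,Y)$ is small and $\kappa$ is
regular, Lemma~\ref{wedge} applies. So for some $\alpha$, the projection from
$LP_\alpha=Y\sqcup_{V_\alpha}U_\alpha$ to $Y$ is invertible. The coprojection
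$U_\alpha\to LP_\alpha$ then equals the composite $U_\alpha\to Y\to LP_\alpha$,
since they agree after projecting to $Y$.

Write $V_\alpha$ as the equaliser of $g,h\colon Y\to Z$. There is a morphism
$LP_\alpha\to Z$ given by $g$ on $Y$ and by $h$ on $U_\alpha$. It shows that
$g$ and $h$ agree on $U_\alpha$. Thus $U_\alpha\le V_\alpha$, a contradiction.
\end{proof}

\begin{lem}[Chain condition]\label{chain}
Every subset $F\subseteq\Reg(Y)$ closed under small meets has a least element.
\end{lem}

\begin{proof}
Otherwise we can choose a strictly decreasing sequence
$(U_\alpha)_{\alpha<\kappa}$ in $F$: the meet of the terms already chosen lies
in $F$ and is not least, so its meet with a suitable element of $F$ is strictly
smaller. A morphism into $Y$ lies in $U_\alpha$ and not in $U_{\alpha+1}$ for at
most one $\alpha$. This contradicts Lemma~\ref{gaps}.
\end{proof}

\begin{thm}\label{wellpowered}
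In a total category, every object has a small set of regular subobjects and a
small set of regular quotients.
\end{thm}

\begin{proof}
Suppose that $\Reg(Y)$ is not small. We choose $U_\alpha\in\Reg(Y)$ by
recursion on $\alpha<\kappa$. Let $B_\alpha$ be the set of meets of subsets of
$\{U_\beta:\beta<\alpha\}$. As $\kappa$ is inaccessible, $B_\alpha$ is small,
and so is the set of joins of subsets of $B_\alpha$. Choose $U_\alpha$ outside
the latter set. Then
\[
V_\alpha:=\bigvee\{b\in B_\alpha: b\le U_\alpha\}<U_\alpha .
\]
The union $B=\bigcup_{\alpha<\kappa}B_\alpha$ contains every $U_\alpha$, and it
is closed under small meets because $\kappa$ is regular.

Let $f\colon X\to Y$ be any morphism. The set $\{b\in B:f\in b\}$ is closed
under small meets, so by Lemma~\ref{chain} it has a least element $b_f$. Choose
$\gamma<\kappa$ with $b_f\in B_\gamma$. If $\alpha\ge\gamma$ and
$f\in U_\alpha$, then $b_f\le U_\alpha$ and $b_f\in B_\alpha$. Hence
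$b_f\le V_\alpha$ and $f\in V_\alpha$. So $f$ lies in $U_\alpha$ and not in
$V_\alpha$ only for $\alpha<\gamma$. This contradicts Lemma~\ref{gaps}.

Finally, a regular quotient of $X$ is determined by its kernel pair, which is a
regular subobject of $X\times X$.
\end{proof}

\subsection{Generators}\label{gen}

Consider the following condition on $\K$.
\begin{itemize}
\item[(E)] $\K$ is a regular category, and every pushout square of a
monomorphism along an arbitrary morphism is also a pullback.
\end{itemize}
It holds in abelian categories and in pretoposes \cite[\S A1.4]{J}. If $\K$
satisfies (E) and has pushouts, we obtain two consequences by pushing a
monomorphism $U\to A$ out along itself and along $U\to1$.
\begin{enumerate}[label=(E\arabic*),nosep]
\item Every monomorphism is regular.
\item If $U\to A$ is a monomorphism and $1\sqcup_UA$ is terminal, then
$U\to A$ is invertible.
\end{enumerate}

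\begin{thm}\label{generators}
A category satisfying (E) is total if and only if it is cocomplete and has a
small generating set.
\end{thm}

\begin{proof}
Let $\K$ be total. For a small set $\G$ of objects, let $t_\G A\subseteq A$ be
the image of the canonical map $\coprod_{G\in\G}\coprod_{G\to A}G\to A$. If
$t_\G A=A$ for all $A$, then $\G$ generates. Suppose that there is no such
$\G$.

We choose objects $A_\alpha$ by recursion on $\alpha<\kappa$. Let $\G_\alpha$
consist of representatives of all subobjects of the $A_\beta$ with
$\beta<\alpha$. This set is small by (E1) and Theorem~\ref{wellpowered}. Choose
$A_\alpha$ such that $T_\alpha:=t_{\G_\alpha}A_\alpha$ is a proper subobject,
and form the $1$-pointed presheaf
\[
P_\alpha=y1\sqcup_{yT_\alpha}yA_\alpha .
\]

Fix $X$, and suppose that $P_\alpha$ is not trivial at $X$. Then some morphism
$X\to A_\alpha$ does not factor through $T_\alpha$. Let $I_\alpha$ be its
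image. As a subobject of $A_\alpha$, it is isomorphic to a member of $\G_\beta$
for every $\beta>\alpha$. It is not isomorphic to a member of $\G_\alpha$,
since otherwise it would be contained in $T_\alpha$. So distinct such $\alpha$
give non-isomorphic regular quotients $I_\alpha$ of $X$. By
Theorem~\ref{wellpowered}, these $\alpha$ form a small set.

By Lemma~\ref{wedge}, $LP_\alpha=1\sqcup_{T_\alpha}A_\alpha$ is terminal for
some $\alpha$. Then $T_\alpha=A_\alpha$ by (E2), a contradiction.

Conversely, let $\K$ be cocomplete with a small generating set $\G$. A regular
subobject of $A$ is determined by the morphisms $G\to A$, $G\in\G$, that factor
through it. So $\K$ is wellpowered by (E1). Again by (E1), the image of an
epimorphism is its whole codomain, so every epimorphism is regular and is
determined by its kernel pair. Thus $\K$ is co-wellpowered. A cocomplete,
co-wellpowered category with a small generating set is total \cite{Day}.
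\end{proof}

\subsection{Toposes, Grothendieck categories, accessible categories}\label{cons}

\begin{proof}[Proof of Theorem A]
Parts (a) and (b) follow from Theorems~\ref{wellpowered} and~\ref{generators}.

(c) In $\PP\K$, small coproducts are disjoint and universal, and equivalence
relations are effective with universal quotients, because this is so
objectwise. These properties pass to a reflective subcategory with a left
exact reflector. So a lex total $\K$ is a pretopos satisfying all of Giraud's
axioms, except possibly the existence of a small generating set. Part (b)
supplies that set, and Giraud's theorem \cite[C2.2.8]{J} applies. The converse
is Lemma~\ref{dense}(i).

(d) Suppose that $\K$ is reflective, with left exact reflector, in the
category of additive presheaves of small abelian groups. Then $\K$ is abelian
and cocomplete, and has exact filtered colimits. To see that it is total, let
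$P$ be a presheaf of sets. Let $Q(X)$ be the abelian group generated by $P(X)$
subject to the relations
\[
[P(f+g)x]=[P(f)x]+[P(g)x]\qquad(f,g\colon X\to X',\ x\in P(X')).
\]
Then $Q$ is an additive presheaf of small groups, and natural maps $P\to yB$
correspond to additive natural maps $Q\to yB$. So the reflection of $Q$ in $\K$
is a reflection of $P$. By (b), $\K$ has a small generating set, and is
therefore a Grothendieck category.

Conversely, let $G$ be a generator of a Grothendieck category $\K$. By the
Gabriel--Popescu theorem \cite{GP}, the functor $\K(G,-)$ to
$\mathrm{End}(G)$-modules is fully faithful and has an exact left adjoint $a$.
The proof of Lemma~\ref{dense}(i), applied to additive presheaves, shows that
the exact functor $P\mapsto a(P(G))$ is left adjoint to $y$.
\end{proof}

\begin{rmk}
A cocomplete elementary topos satisfies Giraud's exactness axioms. So by
Theorem~A(b), a locally small elementary topos is a Grothendieck topos if and
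only if it is total. Likewise, a totally distributive category is lex total and
so has a small generating set. Lucyshyn-Wright \cite{LW} identified the totally
distributive categories having such a set with the essential subtoposes of
presheaf toposes; his classification therefore covers all of them.
\end{rmk}

The \emph{inverter} of a natural transformation is the full subcategory of
objects at which it is invertible. Combined with the classical theory of
sketches, Theorem~A answers \textsc{q}3 for ordinary categories.

\begin{cor}[Formal presentability and accessibility]\label{formal}
Let $\E,\E',\E''$ range over totally distributive categories.
\begin{enumerate}[label=(\roman*),nosep]
\item A category is locally presentable if and only if it is equivalent to the
inverter of a transformation between two right adjoints $\E\to\E'$.
\item A category is accessible if and only if it is equivalent to the
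intersection of such an inverter with the inverter of a transformation between
two left adjoints $\E\to\E''$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~A(c), the categories $\E,\E',\E''$ are locally presentable, so
adjoint functors between them are accessible \cite[2.23]{AR}. Limits such as
joint inverters of accessible categories and functors are accessible
\cite[5.1.6]{MP}. The inverter in (i) is also closed under limits in $\E$, so
it is locally presentable \cite[2.47]{AR}.

Conversely, an accessible category is the category of models of a small
sketch, and in the locally presentable case the sketch can be taken to have no
cocones \cite[2.61, 1.52]{AR}. Let the sketch have underlying category
$\mathcal A$, set of cones $I$ and set of cocones $J$. Take
$\E=\Set^{\mathcal A}$, $\E'=\Set^I$ and $\E''=\Set^J$. Presheaf categories on
small categories are totally distributive, since Lemma~\ref{dense}(i) gives
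$L\simeq u^*$ for them. The comparison maps from the value at the vertex of
each cone to the limit form a transformation between right adjoints
$\E\to\E'$. Dually, the cocones give a transformation between left adjoints
$\E\to\E''$. The models are the objects that invert both.
\end{proof}

\section{Presentability of $\infty$-categories}

From now on $\C$ is a moderate $\infty$-category. We treat the stable case, the
left exact case and the dualisable case in turn. All three rest on the
following diagonal argument.

\begin{lem}\label{diag}
Let $\C$ be total and $Y\in\C$. There is a small full subcategory $\G$ such
that every $Y$-pointed presheaf which is trivial at all objects of $\G$ is
null.
\end{lem}

\begin{proof}
List the objects up to equivalence as $(X_\alpha)_{\alpha<\kappa}$, allowing
repetitions. If the claim fails, choose for each $\alpha$ a non-null
$P_\alpha$ which is trivial at all $X_\beta$ with $\beta<\alpha$. This family
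contradicts Lemma~\ref{wedge}.
\end{proof}

We say that such a $\G$ \emph{controls} $Y$. Any larger small full subcategory
then controls $Y$ too.

\subsection{Stable $\infty$-categories}

\begin{proof}[Proof of Theorem B(a)]
Let $\C$ be stable and total, and let $u\colon\G\to\C$ control the zero object.
For $A\in\C$, the counit $\varepsilon_A\colon u_!u^*yA\to yA$ is invertible on
$\G$. Its cofibre $y0\sqcup_{u_!u^*yA}yA$ is therefore a $0$-pointed presheaf
trivial on $\G$, and so it is null. Since $L$ preserves pushouts,
$L\varepsilon_A$ has zero cofibre. By stability $L\varepsilon_A$ is
invertible. Lemma~\ref{dense}(ii) shows that $N$ embeds $\C$ as a reflective
subcategory of $\PP\G$. The converse is Lemma~\ref{dense}(i).
\end{proof}

The proof uses only that a morphism with zero cofibre is invertible. It
therefore applies to prestable $\infty$-categories as well.

\subsection{$\infty$-topoi}

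\begin{proof}[Proof of Theorem B(b)]
One direction is Lemma~\ref{dense}(i). For the other, let $\C$ be lex total and
let $\G_0$ control the terminal object.

\emph{Step 1: $\G_0$ covers every object.} Let $S_A\subseteq yA$ be the sieve
of morphisms that factor through an object of $\G_0$. The $1$-pointed presheaf
$Q=y1\sqcup_{S_A}yA$ is trivial on $\G_0$, so $LQ\simeq1$. Objectwise, $S_A$ is
a union of components of $yA$, so the pushout square defining $Q$ is also a
pullback. As $L$ is left exact, $LS_A\to A$ is invertible.

\emph{Step 2: a dense subcategory.} Choose a small full subcategory
$u\colon\G\to\C$ which contains $\G_0$ and controls every $Y\in\G_0$. Fix $A$,
and put $P=u_!u^*yA$. For $Y\in\G_0$ and a morphism $Y\to A$, the projection
\[
P\times_{yA}yY\longrightarrow yY
\]
is invertible on $\G$. Since $Y\in\G$, the Yoneda lemma provides it with a
section. It is thus a $Y$-pointed presheaf trivial on $\G$, and so it is null.
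By left exactness, $LP\times_AY\to Y$ is invertible.

It follows that $\Map(X,LP)\to\Map(X,A)$ has contractible fibre over every
morphism $X\to A$ that factors through an object of $\G_0$. In other words,
\[
y(LP)\times_{yA}S_A\longrightarrow S_A
\]
is invertible. Applying $L$ and using Step 1, we find that
$L\varepsilon_A\colon LP\to A$ is invertible. By Lemma~\ref{dense}(ii), $\G$ is
dense and the reflector $a\colon\PP\G\to\C$ is left exact.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem B]
By Vop\v enka's principle we mean that $\kappa$ is a Vop\v enka cardinal. Under
this assumption, for every class of morphisms in a left proper combinatorial
simplicial model category there is a small set of morphisms with the same
local objects \cite{CC}. Apply this to a model of $\PP\G$. A reflective
subcategory consists of the objects local for the units of the reflection, so
it is an accessible localisation and is presentable \cite[5.5.4.15]{HTT}.
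Conversely, presentable $\infty$-categories are the accessible localisations of
presheaf $\infty$-categories \cite[5.5.1.1]{HTT}, and $\infty$-topoi are by
definition the left exact accessible ones.
\end{proof}

Vop\v enka's principle is not needed when Whitehead's theorem holds. Recall that
a morphism is \emph{$\infty$-connective} if it and all its iterated diagonals
are effective epimorphisms.

\begin{cor}
A moderate $\infty$-category is a hypercomplete $\infty$-topos if and only if
it is lex total and all its $\infty$-connective morphisms are invertible.
\end{cor}

\begin{proof}
Necessity follows from Lemma~\ref{dense}(i). For sufficiency, let
$a\colon\PP\G\to\C$ be the left exact reflector of Theorem~B(b). The sieves
inverted by $a$ form a Grothendieck topology on $\G$. The objects of $\C$ are
sheaves for it, and $a$ restricts to a left exact reflector
$a'\colon\mathrm{Sh}(\G)\to\C$. This functor preserves effective epimorphisms
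and diagonals, so it inverts all $\infty$-connective morphisms.

If $a'$ inverts a monomorphism of sheaves, then the pullbacks of that
monomorphism to representables are covering sieves, so it is invertible.
Applying this to images, we see that $a'$ reflects effective epimorphisms.
Hence every morphism inverted by $a'$ is $\infty$-connective. So $\C$ is the
hypercompletion of $\mathrm{Sh}(\G)$, which is a hypercomplete $\infty$-topos
\cite[\S6.5.2]{HTT}.
\end{proof}

\subsection{A second adjoint}

A further adjoint also removes the need for Vop\v enka's principle, through the
following standard fact.

\begin{lem}\label{retract}
Let $\mathcal D$ be presentable and $\C$ cocomplete. If
$s\colon\C\to\mathcal D$ and $a\colon\mathcal D\to\C$ preserve small colimits
and $as\simeq\id$, then $\C$ is presentable.
\end{lem}

\begin{proof}
Consider the tower $\cdots\to\mathcal D\to\C\to\mathcal D\to\C$ with maps $a$
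and $s$. Its copies of $\C$ form a constant tower, so its limit is $\C$. The
limit can also be computed from the copies of $\mathcal D$. A small limit of
presentable $\infty$-categories along colimit-preserving functors is
presentable \cite[5.5.3.13]{HTT}.
\end{proof}

For $\C$ stable, let $\MM\C$ be the $\infty$-category of exact functors from
$\C^\op$ to small spectra. The functor $\Omega^\infty$ identifies $\MM\C$ with
the full subcategory of left exact presheaves in $\PP\C$
\cite[1.4.2.23]{HA}. The \emph{spectral Yoneda embedding} is $y$, regarded as a
functor $\C\to\MM\C$. The subcategory $\MM\C$ is reflective: one first
collapses the value at $0$, and then takes the $1$-excisive approximation
\cite[6.1.1.10]{HA}. So the spectral Yoneda embedding has a left adjoint
$L^{\mathrm{sp}}$ if and only if $\C$ is total, and $L^{\mathrm{sp}}$ is then
the restriction of $L$.

We use the following characterisations, for which see \cite[\S D.7.3]{SAG} and
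\cite[\S1]{Ef}. For a presentable stable $\infty$-category $\C$, these
conditions are equivalent:
\begin{itemize}[nosep]
\item $\C$ is dualisable;
\item $\C$ is a retract, by colimit-preserving functors, of a compactly
generated stable $\infty$-category;
\item $\C$ is $\omega_1$-compactly generated, and the colimit functor
$\Ind(\C^{\omega_1})\to\C$ has a left adjoint.
\end{itemize}

\begin{proof}[Proof of Theorem B(c)]
Suppose that $\C$ is total and that $u\colon\G\to\C$ is a small dense stable
subcategory. Then $\MM\G\simeq\Ind(\G)$. The restriction
$\rho\colon\MM\C\to\Ind(\G)$ preserves small colimits, which are computed
objectwise in spectra. It has a left adjoint, which sends a formal filtered
colimit of objects $G_i$ to the colimit of the $yG_i$. By Lemma~\ref{dense},
\[
L^{\mathrm{sp}}\simeq a\rho,
\]
where $a\colon\Ind(\G)\to\C$ is left adjoint to $\rho y$, that is, $a$ is the
colimit functor.

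Now assume that $W\dashv L^{\mathrm{sp}}\dashv y$. Then $\C$ is total, so it
has a small dense subcategory by Theorem~B(a). Enlarge this to a small stable
subcategory $\G$. Since $y$ is fully faithful, so is $W$. Therefore
$a\circ\rho W\simeq L^{\mathrm{sp}}W\simeq\id$, and both $a$ and $\rho W$
preserve small colimits. By Lemma~\ref{retract}, $\C$ is presentable. It is a
retract of $\Ind(\G)$, so it is dualisable.

Conversely, let $\C$ be presentable and dualisable. It is total by
Lemma~\ref{dense}(i), and we may take $\G=\C^{\omega_1}$. Both $a$ and $\rho$
have left adjoints, hence so does $L^{\mathrm{sp}}$.
\end{proof}

\begin{cor}\label{formalinf}
An $\infty$-category is presentable if and only if it is equivalent to the
inverter of a transformation between two right adjoints $\E\to\E'$, where $\E$
and $\E'$ are moderate totally distributive $\infty$-categories.
\end{cor}

\begin{proof}
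Let $\E$ be moderate, with $W\dashv L\dashv y$. It is lex total, so the proof
of Theorem~B(b) gives a small dense subcategory $\G$, and $L\simeq au^*$. Then
$a\circ u^*W\simeq\id$, and $\E$ is presentable by Lemma~\ref{retract}. The
same holds for $\E'$. The inverter is the pullback of the right adjoints
$\E\to\mathrm{Fun}(\Delta^1,\E')\leftarrow\E'$, so it is presentable
\cite[5.5.3.18]{HTT}.

Conversely, a presentable $\infty$-category consists of the objects of some
$\PP\G$ that are local for a small family of morphisms $A_i\to B_i$, $i\in I$.
It is the inverter of $(\Map(B_i,-))_i\Rightarrow(\Map(A_i,-))_i$, a
transformation between right adjoints $\PP\G\to\PP I$. Both $\PP\G$ and $\PP I$
are moderate and totally distributive.
\end{proof}

\section{Examples}

\begin{eg}[A topos that is not moderate]
Let $F$ be the free group on $\kappa$ generators. Small $F$-sets form a locally
small, complete and cocomplete elementary topos with $2^\kappa$ isomorphism
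classes of objects. Each object has a small set of quotients, so the
hypothesis of \cite{St} fails. There are transitive $F$-sets of every nonzero
small cardinality, so there is no small generating set. By Theorem~A, this
topos is not total.
\end{eg}

\begin{eg}[The diagonal argument needs moderate size]\label{long}
Let $\C$ be the poset $(\kappa^+)^\op$, so that presheaves on $\C$ are chains
of small sets of length $\kappa^+$. The colimit of such a chain is small,
because any $\kappa$ of its elements would come from a single stage. We obtain
a left exact left adjoint $\PP\C\to\Set$. Given a small set $\G$ of ordinals
below $\kappa^+$, consider the pointed chain which is a singleton up to
$\sup\G$ and is constant with two elements afterwards. It is trivial on $\G$,
but its colimit is not a singleton. So the conclusion of Lemma~\ref{diag} can
fail for a left exact left adjoint defined on the presheaves on a larger
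category, although the proof of Lemma~\ref{wedge} applies to any such functor.
\end{eg}

\begin{eg}[Condition (E) is needed]
Take the disjoint union of $\kappa$ copies of $\Set$, and freely add an initial
object $\bot$ and a terminal object $\top$. The resulting category is regular,
and it is total. Indeed, a presheaf that is nonempty at $\top$, or on two
copies of $\Set$, has reflection $\top$. Any other presheaf has its reflection
in the one copy that supports it, or else has reflection $\bot$. A generating
set must meet every copy, so none is small.
\end{eg}

\begin{eg}[Generators do not give presentability]
The pretopos of compact Hausdorff spaces and the abelian category $\Ab^\op$ are
cocomplete and have a generator, so they are total. Neither is locally
presentable. Thus left exactness cannot be dropped from parts (c) and (d) of
Theorem~A. In the stable setting, by contrast, totality alone gives a small
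dense subcategory.
\end{eg}

\subsection{Further directions}

Three problems remain. First, we do not know whether the moderate size
hypothesis can be removed from Theorem~B. The proof of
Theorem~\ref{generators} relies on a bound for the quotients of an object, and
this has no direct analogue in an $\infty$-topos, where a point covers the
classifying space of every group. Second, we have not determined how much of
Vop\v enka's principle is needed for every moderate total stable
$\infty$-category to be presentable. Third, we do not construct the presheaf
doctrine on prederivators sought in \cite{DL}. Theorem~B suggests that, once
such a construction is available for all presheaves, presentable stable
derivators should be sought among its total objects, with no second doctrine to
be chosen.

\end{document}
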